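\documentclass[11pt]{revtex4}
\usepackage{amssymb}
\usepackage{amsmath}

\begin{document}
\title{Emergence of entropy corrected cosmologies from the area law in five dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Padmanabhan's law of emergence turns a horizon entropy $S(A)$ into a Friedmann equation, but it takes the entropy as an input. We show that every increasing and strictly convex entropy is exactly the Bekenstein--Hawking entropy of a five-dimensional braneworld, up to an additive constant and above any chosen minimal area. The vacuum energy of this braneworld depends on the distance from the brane, and we obtain it from $S(A)$ in closed form. The law of emergence, the number of surface degrees of freedom and the corrected Friedmann equation then follow from the field equations for any spatial curvature. We also prove that, in this class of models, an increasing entropy can be realized with ghost-free de Sitter vacua if and only if it is strictly convex. The RS II and DGP models are the cases of constant vacuum energy. The Barrow and Kaniadakis entropies and the negative logarithmic correction pass the test, while the R\'enyi entropy and the positive logarithmic correction fail it.
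\end{abstract}

\maketitle

\section{Introduction}

Horizons have a temperature and an entropy, and this has long suggested that gravity is a macroscopic phenomenon. Jacobson obtained the Einstein equations from the Clausius relation \cite{Jac}, Cai and Kim obtained the Friedmann equations in a similar way \cite{CaiKim}, and Verlinde described gravity as an entropic force \cite{Ver}. Padmanabhan proposed that cosmic space itself emerges, at a rate set by the difference $N_{\rm sur}-N_{\rm bulk}$ between the degrees of freedom on the horizon and those inside it \cite{Pad}. Cai carried this proposal over to Lovelock gravity \cite{Cai}.

Sheykhi, Dehghani and Hosseini \cite{SDH} proposed an expression for $N_{\rm sur}$ for a general entropy $S(A)$. They recovered the flat Friedmann equations for logarithmic and power-law corrections and, separately, for the Randall--Sundrum (RS II) and Dvali--Gabadadze--Porrati (DGP) braneworlds \cite{RS,DGP}. Spatial curvature was included in \cite{Shey,SDH2}. The law was later derived from the first law of thermodynamics, both for a general entropy \cite{BKM} and for the known braneworlds \cite{KAM}.

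In RS II and DGP the departure from the area law has an explanation: the horizon extends into the bulk, and the entropy is its five-dimensional area \cite{SWC}. For a general entropy the correction is postulated. Four-dimensional Lagrangians with the same Friedmann equations are known in $f(T)$ and $f(Q)$ gravity \cite{NO} and in non-polynomial quasi-topological gravity \cite{Bor}. There the correction is encoded in a non-linear function of the torsion, non-metricity or curvature. An $f(R)$ theory can be matched to the entropy of de Sitter horizons, but it is unstable for the Barrow, Kaniadakis and negative logarithmic corrections \cite{Anand}. In five dimensions, Chung and Freese \cite{CF} showed that almost any expansion law can be supported by some bulk stress tensor. That tensor is read off from the desired solution and does not come from a fixed action.

In this paper we ask which corrected entropies are area laws in five dimensions. We consider braneworlds whose bulk vacuum energy is a function of the distance from the brane, and we prove the following.

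\medskip
\noindent{\bf Main result.} {\it Let $S(A)$ be smooth with $dS/dA>0$ on $[A_1,A_2)$, where $0<A_1<A_2\le\infty$. A model of the form (\ref{action}) realizes $S$ with ghost-free de Sitter vacua if and only if $d^2S/dA^2>0$ on this interval. In that case such a model is given by (\ref{inverse}). The same model yields the law of emergence (\ref{law}) and the corrected Friedmann equation for every spatial curvature and every perfect fluid with $\rho+p\ge0$.}
\medskip

The terms ``realizes'' and ``ghost-free'' are defined in sections III and IV. The bulk action is that of mimetic gravity \cite{CM} with a spacelike gradient, which has been used to build static thick branes with a prescribed warp factor \cite{Zhong}. It is also closely related to the continuum limit of multi-metric gravity \cite{dRMT,WSA}. We integrate the bulk equations by the method of Bin\'etruy {\it et al.} \cite{BDEL}. To our knowledge, the reconstruction of the bulk from the entropy and the convexity criterion are new.

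The paper is arranged as follows. Section II solves the model and derives the law of emergence. Section III reconstructs the bulk from the entropy. Section IV relates ghosts to convexity and completes the proof. Section V treats the entropies and braneworlds of \cite{SDH}, and section VI contains closing remarks.

\section{The general formalism}

We set $k_B=c=\hbar=1$ and place a brane at the fixed surface of a $\mathbb Z_2$-symmetric five-dimensional spacetime. The action is
\begin{equation}
I=\frac{1}{16\pi G_5}\int d^5X\sqrt{-g}\,\Big[R-2\Lambda(\phi)-\lambda\big((\partial\phi)^2-1\big)\Big]+I_{\rm GH}
+\int_{\rm brane}\! d^4x\sqrt{-g}\,\Big[\frac{R_4}{16\pi G_4}+L_m\Big],
\label{action}
\end{equation}
where $I_{\rm GH}$ is the Gibbons--Hawking term, $\lambda$ is a Lagrange multiplier, and $\phi=0$ on the brane. The brane tension is included in $L_m$. A model is specified by $G_5>0$, $1/G_4\ge0$ and a smooth function $\Lambda$ on an interval $[0,Z)$. The bulk equations are
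\begin{equation}
G_{AB}+\Lambda(\phi)g_{AB}=\lambda\,\partial_A\phi\,\partial_B\phi,\qquad (\partial\phi)^2=1 .
\label{eom}
\end{equation}
The equation for $\phi$ is the divergence of the first of these. The second makes $\phi$ the proper distance $y$ from the brane. On either side of the brane a homogeneous and isotropic solution therefore has the form
\begin{equation}
ds^2=dy^2-n^2(t,y)dt^2+a^2(t,y)\Big(\frac{d\varrho^2}{1-k\varrho^2}+\varrho^2d\Omega^2\Big),\qquad n(t,0)=1 .
\label{metric}
\end{equation}
We write $a_0=a(t,0)$ and $H=\dot a_0/a_0$. The apparent horizon on the brane has radius $r=(H^2+k/a_0^2)^{-1/2}$, which we assume to be real, and area $A=4\pi r^2$. Primes denote $\partial_y$ and a subscript $A$ denotes $d/dA$. We work where $H\neq0$; isolated turning points follow by continuity.

As in \cite{BDEL}, the $ty$ equation gives $n=\dot a/\dot a_0$. The $tt$ equation is then $(\dot a_0^2+k)/a^2-(a^2)''/2a^2=\Lambda/3$. It stays linear in $u=a^2/a_0^2$ when $\Lambda$ depends on $y$:
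\begin{equation}
u''-q(y)\,u=\frac{2}{r^2},\qquad q=-\frac23\Lambda,\qquad u(0)=1 .
\label{ode}
\end{equation}
The $yy$ equation defines $\lambda$, and the spatial equations follow from the Bianchi identity. The $tt$ junction condition reads
\begin{equation}
\frac{8\pi}{3}\rho=\frac{1}{G_4r^2}-\frac{u'(0)}{G_5}.
\label{junction}
\end{equation}
Given (\ref{junction}), the spatial junction condition is equivalent to $\dot\rho+3H(\rho+p)=0$.

We need one boundary condition away from the brane. We require that the bulk close off at bounded curvature, at the first zero $y=z(t)$ of $a$. We call this point the tip and $z$ the depth. The sectional curvature of a plane tangent to the homogeneous spaces is
\begin{equation}
\mathcal K=\frac{\dot a_0^2+k-a'^2}{a^2}=\frac{1}{r^2u}-\frac{u'^2}{4u^2},
\end{equation}
and it diverges at a simple zero of $u$. Our condition is therefore
\begin{equation}
u(z)=u'(z)=0,\qquad u>0\ \text{ on }[0,z),
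\label{tip}
\end{equation}
and we call such solutions regular. For constant $\Lambda$ it removes the dark radiation term, which is also absent in \cite{SDH}.

Let $\xi$ and $\eta$ solve $\chi''=q\chi$ with $\xi(0)=\eta'(0)=0$ and $\xi'(0)=\eta(0)=1$. Then $\eta\xi'-\xi\eta'=1$. Define
\begin{equation}
P(z)=\int_0^z\xi\,dy,\qquad Q(z)=\int_0^z\eta\,dy .
\end{equation}
The solution of the differential equation (\ref{ode}) with $u(z)=u'(z)=0$ is
\begin{equation}
u(y)=\frac{2}{r^2}\int_y^z\big[\eta(y)\xi(w)-\xi(y)\eta(w)\big]dw .
\label{usol}
\end{equation}
The condition $u(0)=1$ and the junction condition now give the Friedmann equation in parametric form,
\begin{equation}
r^2=2P(z),\qquad \frac{8\pi}{3}\rho=F\equiv\frac{1}{G_4r^2}+\frac{Q(z)}{G_5P(z)} .
\label{Fr}
\end{equation}

Next we find the horizon in the bulk. A three-surface of constant $t$ and $\varrho$ has null expansions proportional to $\dot a/n\pm\sqrt{1-k\varrho^2}/\varrho$. Since $\dot a/n=\dot a_0$, the surface $\varrho=r/a_0$ is marginal at every $y$. It meets the brane in the apparent horizon and ends at the tip. Counting both sides of the brane, its Bekenstein--Hawking entropy is
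\begin{equation}
S=\frac{A}{4G_4}+\frac{2A}{4G_5}\int_0^zu\,dy=\frac{A}{4G_4}+\frac{4\pi}{G_5}\int_0^z(Q\xi-P\eta)\,dw .
\label{S}
\end{equation}
In the second step we inserted (\ref{usol}) and exchanged the integrations. Suppose $\xi(z)\ne0$. Using $dA=8\pi\xi\,dz$ and $(\eta/\xi)'=-1/\xi^2$, we find
\begin{equation}
S_A=\frac{1}{4G_4}+\frac{1}{2G_5}\Big(Q-P\frac{\eta}{\xi}\Big),\qquad
S_{AA}=\frac{r^2}{32\pi G_5\,\xi^3},
\label{SA}
\end{equation}
where all functions are evaluated at $z$. Differentiating (\ref{Fr}) gives
\begin{equation}
\frac{dF}{dz}=-\frac{\xi}{2P^2}\Big[\frac1{G_4}+\frac{2}{G_5}\Big(Q-P\frac\eta\xi\Big)\Big],
\qquad\text{that is,}\qquad dF=4S_A\,d(r^{-2}).
\label{dF}
\end{equation}
Thus (\ref{Fr}) is the entropy corrected Friedmann equation that belongs to (\ref{S}). With the continuity equation it implies
\begin{equation}
\dot S=-\pi r^4\dot F=8\pi^2r^4H(\rho+p).
\label{Sdot}
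\end{equation}
We take the usual $N_{\rm bulk}=-2(\rho+3p)V/T$, with $V=4\pi r^3/3$ and $T=1/2\pi r$. By (\ref{Fr}), $4\pi r^4F-N_{\rm bulk}=16\pi^2r^4(\rho+p)$. We arrive at
\begin{equation}
2\frac{dS}{dt}=H\,(N_{\rm sur}-N_{\rm bulk}),\qquad
N_{\rm sur}=4\pi r^4F=A\Big(\frac{1}{G_4}+\frac{2Q(z)}{G_5}\Big).
\label{law}
\end{equation}
This is the law of emergence in the form given in \cite{BKM}. In terms of the effective volume, $d\widetilde V=2L_p^2\,r\,dS$, it reads $d\widetilde V/dt=L_p^2\,rH(N_{\rm sur}-N_{\rm bulk})$. For $k=0$ it is the law of \cite{SDH}, and (\ref{dF}) shows that $N_{\rm sur}$ is the expression proposed there. Here $N_{\rm sur}$ has been computed from the bulk geometry, and no integration constant has been discarded.

It remains to check that these formulas describe a spacetime. We do so when $\xi>0$ on $(0,z]$ and $\rho+p\ge0$. The integrand of (\ref{usol}) equals $\xi(y)\xi(w)\int_y^w\xi^{-2}dy>0$, so $u>0$ on $[0,z)$. Also $S_A>0$, because $S_A\to1/4G_4$ as $z\to0$ and $S_{AA}>0$. Regarding $u$ as a function of $y$ and $z$, we have from (\ref{Sdot})
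\begin{equation}
n=\sqrt u+\nu\,\frac{\partial_zu}{2\sqrt u},\qquad
\nu\equiv\frac{dz}{d\ln a_0}=\frac{\pi r^4(\rho+p)}{\xi S_A}\ge0 .
\end{equation}
The function $v=\partial_zu$ vanishes at $y=0$ and $y=z$, and obeys $-v''+qv=\xi(z)/P^2>0$. The Dirichlet Green function of $-\partial_y^2+q$ on $[0,z]$ is positive, since $\xi$ has no zero in $(0,z]$. Hence $v>0$ and $n\ge\sqrt u>0$.

For the curvature, let $E=a^2(a'^2-\dot a_0^2-k)+\Lambda a^4/6$. Equations (\ref{ode}) and (\ref{tip}) give $E'=\Lambda'a^4/6$ and $E(z)=0$, while the $yy$ equation is $\lambda=3\dot E/(2a^3\dot a)$ \cite{BDEL}. Therefore
\begin{equation}
\lambda=-\frac{1}{a^3n}\int_y^z\Lambda'a^3n\,dw,\qquad
\mathcal K=\frac{\Lambda}{6}+\frac{1}{6a^4}\int_y^z\Lambda'a^4\,dw .
\label{lambda}
\end{equation}
Near the tip $a\simeq a_0(z-y)/r$ and $n\simeq(z-y+\nu)/r$, so $\lambda$ and $\mathcal K-\Lambda/6$ are $O(z-y)$. For the metric (\ref{metric}), the Ricci tensor and $\mathcal K$ determine all frame components of the Riemann tensor, which are thus bounded. Every solution of (\ref{Fr}) with these two properties therefore lifts to an exact regular solution in five dimensions.

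\section{Emergence of the bulk from the entropy}

We now reverse the calculation. We say that a model {\it realizes} $S(A)$ on an interval if there is a smooth function $z(A)$ such that the solution of depth $z(A)$ is regular, has horizon area $A$, and has entropy $S(A)$ up to a fixed additive constant. This constant drops out of (\ref{dF}) and (\ref{law}). Differentiating $A=8\pi P(z(A))$ shows that $\xi(z(A))\neq0$, so (\ref{SA}) applies.

It is convenient to describe an entropy by $f(r)=32\pi G_5\,rS_{AA}$. First consider entropies that are given down to zero area, with
\begin{equation}
S(0)=0,\qquad S_A=\frac{1}{4G_4}+\frac{1}{4G_5}\int_0^rf\,dr,\qquad f=1+O(r^2),
\label{complete}
\end{equation}
where $f$ is smooth and positive on an interval $[0,r_{\max})$. The condition on $f$ at $r=0$ says that small horizons see a flat bulk.

Any model with $\xi>0$ on $(0,Z)$ has an entropy of this form. Indeed, $\xi=y+O(y^3)$, so $r=\sqrt{2P}=z+O(z^3)$ is smooth and increasing. By (\ref{SA}) and $r\,dr=\xi\,dz$,
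\begin{equation}
f=\Big(\frac{r}{\xi}\Big)^3=\Big(\frac{dz}{dr}\Big)^3 .
\label{fz}
\end{equation}
Hence $\xi=rf^{-1/3}$ and $d/dz=f^{-1/3}d/dr$, and the relation $\Lambda=-3\xi''/2\xi$ becomes
\begin{equation}
z(r)=\int_0^rf^{1/3}dr,\qquad
\Lambda\big(z(r)\big)=-\frac{3}{2r}\frac{d}{dr}\Big[f^{-1/3}\frac{d}{dr}\big(rf^{-1/3}\big)\Big].
\label{inverse}
\end{equation}
The constants $G_4$ and $G_5$ are read from $S_A(0)$ and $f(0)=1$. So at most one such model has a given entropy.

Conversely, let $S$ satisfy (\ref{complete}) and define $\Lambda$ by (\ref{inverse}). The map $z(r)$ is smooth with a smooth inverse. The bracket in (\ref{inverse}) is $1+O(r^2)$, so $\Lambda$ is smooth up to and including the brane. As a function of $z$, the quantity $rf^{-1/3}$ solves $\chi''=q\chi$ with $\chi(0)=0$ and $\chi'(0)=1$. It is therefore equal to $\xi$, which is thus positive. Moreover $P=\int\xi\,dz=r^2/2$, so the solution of depth $z(r)$ has horizon radius $r$. By (\ref{SA}) its entropy has the prescribed second derivative. It also has the prescribed value and slope at $A=0$, so it equals $S$.

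We have shown that {\it (\ref{inverse}) is a one-to-one correspondence between the entropies (\ref{complete}) and the models with $\xi>0$.}

Corrected entropies are usually meant to hold only above some area. Let $S$ be smooth on $[A_1,A_2)$ with $S_A>0$ and $S_{AA}>0$, and choose any $G_5>0$. Continue $f$ to $[0,r_1]$, where $A_1=4\pi r_1^2$, as a smooth positive function that equals $1$ near $r=0$. By taking it small away from the two ends we can arrange that
\begin{equation}
\frac{1}{4G_4}\equiv S_A(A_1)-\frac{1}{4G_5}\int_0^{r_1}f\,dr>0 .
\end{equation}
The entropy (\ref{complete}) built from these data has the same derivative as $S$ on $[A_1,A_2)$. Hence {\it every increasing, strictly convex entropy is realized by a model with $\xi>0$.} Since the expression for $\Lambda$ is local in $f$, the choice of continuation affects $\Lambda$ only in the layer $y<z(r_1)$, apart from a shift of $y$. The constant left free in $F$ by (\ref{dF}) is adjusted with the brane tension.

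The correspondence has a simple geometric meaning. The plane curve $\gamma=(Q,P)$ satisfies $\det(\gamma',\gamma'')=1$ and $\gamma'''=q\gamma'$. So $z$ is its equi-affine arc length and $2\Lambda/3$ is its equi-affine curvature \cite{Bla}. By (\ref{law}), this curve is an affine image of the graph of $N_{\rm sur}/A$ against $A$. The bulk is thus encoded in the surface density of the degrees of freedom.

\section{Ghosts and the convexity of the entropy}

To each regular solution of depth $z$ there corresponds a vacuum with constant $\rho=-p$, given by (\ref{Fr}). Its metric is $dy^2+u(y)\bar g_{\mu\nu}dx^\mu dx^\nu$, where $\bar g$ is de Sitter space of radius $r$. We now find the spectrum of this vacuum.

We use Gaussian normal coordinates, in which $\phi=y$ and $g_{\mu\nu}=u(y)\hat g_{\mu\nu}(x,y)$. No equation is lost in this gauge. The $yy$ equation only fixes $\lambda$. The $\mu\nu$ equations and the Bianchi identity give $\partial_y(\sqrt{-g}\,G^y{}_\mu)=0$, and $G^y{}_\mu$ vanishes on the brane by the junction condition. With $b=G_5/2G_4$ the action is
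\begin{equation}
8\pi G_5I=\int d^4x\int_0^zdy\sqrt{-g}\,\big[R_4+K^2-K^\mu_\nu K^\nu_\mu-2\Lambda\big]
+\int_{y=0}d^4x\sqrt{-g}\,\big[bR_4-8\pi G_5\rho\big].
\label{adm}
\end{equation}
Put $K^\mu_\nu=(u'/2u)\delta^\mu_\nu+\hat K^\mu_\nu$, where $\hat K^\mu_\nu=\frac12\hat g^{\mu\sigma}\hat g'_{\sigma\nu}$. The cross term is $3uu'\partial_y\sqrt{-\hat g}$, and we integrate it by parts. Equation (\ref{ode}) gives $-3uu''-2\Lambda u^2=-6u/r^2$, and (\ref{junction}) gives $-3u'(0)-8\pi G_5\rho=-6b/r^2$. We obtain
\begin{equation}
8\pi G_5I=\int d^4x\Big\{\int d\mu\,\sqrt{-\hat g}\,\Big(\hat R_4-\frac{6}{r^2}\Big)
+\int_0^zdy\,u^2\sqrt{-\hat g}\,\big(\hat K^2-\hat K^\mu_\nu\hat K^\nu_\mu\big)\Big\},
\end{equation}
where $d\mu$ is the measure $u\,dy$ plus a point mass $b$ at $y=0$.

For $\hat g=\bar g+h$, the last term is $-\frac14u^2\sqrt{-\bar g}\,(h'_{\mu\nu}h'^{\mu\nu}-h'^2)$ at second order. We admit all profiles $\psi(y)$ for which
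\begin{equation}
\|\psi\|^2=\int\psi^2d\mu\qquad\text{and}\qquad D[\psi]=\int_0^zu^2\psi'^2dy
\end{equation}
are finite. This includes $\psi\sim1/(z-y)$, which describes a displacement of the tip. The spectral theorem for the form $D$ on $L^2(\mu)$ splits the quadratic action into Fierz--Pauli actions on de Sitter space, with positive weights. The squared masses are the points of the spectrum. The only zero mode is $\psi=1$, the massless graviton.

By Higuchi's result \cite{Hig}, a Fierz--Pauli field on de Sitter space of radius $r$ has positive norm if $m^2>2/r^2$, and its helicity-zero mode is a ghost if $0<m^2<2/r^2$. We therefore call the vacuum {\it ghost-free} if there is no spectrum in $(0,2/r^2)$. This depends on the sign of $B[\psi]=D[\psi]-2\|\psi\|^2/r^2$ on profiles orthogonal to $1$.

Set $\chi=u\psi$. Then $\chi'^2=u^2\psi'^2+(uu'\psi^2)'-uu''\psi^2$. Using (\ref{ode}), $u'(0)=-Q/P$ and $r^2=2P$, we get
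\begin{equation}
B=\int_0^z\big(\chi'^2+q\chi^2\big)dy-\frac{Q+b}{P}\,\chi(0)^2 .
\label{B}
\end{equation}
This holds directly when $\psi$ vanishes near the tip. Such profiles are dense, because $u$ is bounded above and below by multiples of $(z-y)^2$: cutting $\psi$ off over a width $\varepsilon$ at the tip costs at most a constant times $\int_{z-2\varepsilon}^zu(\psi^2+u\psi'^2)dy$, which tends to zero. Together with Hardy's inequality, $\int\chi^2(z-y)^{-2}dy\le4\int\chi'^2dy$, this extends (\ref{B}) to all admitted profiles. They correspond exactly to the $\chi\in H^1(0,z)$ with $\chi(z)=0$.

Suppose first that $\xi>0$ on $(0,z]$. By Sturm's theorem, $-\partial_y^2+q$ with Dirichlet conditions on $[0,z]$ is strictly positive. If $\psi(0)=0$, it follows that $B\ge\epsilon_1\int\chi'^2dy\ge\epsilon_2\|\psi\|^2$ for some $\epsilon_1,\epsilon_2>0$, where the second step is Hardy's inequality. Now let $\psi$ be orthogonal to $1$. The profile $\psi-\psi(0)$ vanishes on the brane, has the same $D$, and has squared norm $\|\psi\|^2+\psi(0)^2\|1\|^2$. Hence
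\begin{equation}
D[\psi]\ge\Big(\frac{2}{r^2}+\epsilon_2\Big)\|\psi\|^2 .
\end{equation}
All massive gravitons lie strictly above the Higuchi bound.

Suppose instead that $\xi$ has a zero in $(0,z)$, while $\xi(z)\neq0$ and $S_A>0$. By Sturm's theorem the Dirichlet ground state $\chi_1$ now has a negative eigenvalue, so $B<0$ on $\chi_1$. Let $\chi_2=\eta-\xi\,\eta(z)/\xi(z)$. It solves $\chi''=q\chi$ with $\chi_2(0)=1$ and $\chi_2(z)=0$. An integration by parts shows that $\chi_1$ and $\chi_2$ are $B$-orthogonal and that, by (\ref{SA}),
\begin{equation}
B\big|_{\chi_2}=\frac{\eta(z)}{\xi(z)}-\frac{Q+b}{P}=-\frac{2G_5}{P}\,S_A<0 .
\end{equation}
So $B$ is negative definite on a two-dimensional space, and this space contains a nonzero profile orthogonal to $1$. Since the constants are the only zero modes, there is spectrum in $(0,2/r^2)$, and the vacuum has a ghost.

We conclude that {\it when $\xi(z)\neq0$ and $S_A>0$, the vacuum is ghost-free if and only if $\xi>0$ on $(0,z]$.}

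This completes the proof of the main result. If $S_{AA}>0$, the model of section III has $\xi>0$. Its vacua are ghost-free, and section II gives the law of emergence. Conversely, if a model realizes an increasing entropy with ghost-free vacua, then $\xi(z)>0$, and (\ref{SA}) gives $S_{AA}>0$.

The criterion is unchanged if $R_4$ and $K^2-K^\mu_\nu K^\nu_\mu$ in (\ref{adm}) are multiplied by arbitrary smooth positive functions $M(y)$ and $W(y)$. The substitution $g_{\mu\nu}=\Omega(y)\tilde g_{\mu\nu}$, $dy=J\,d\tilde y$ with $\Omega(0)=1$ turns these into $M\Omega J$ and $W\Omega^2/J$. Otherwise it only redefines $\Lambda$ and the tension, and it preserves the entropy integral $\int Mu\,dy$. The choice $\Omega^3\propto1/MW$, $J^2=W\Omega/M$ makes both coefficients the same constant, which is (\ref{adm}) again.

\section{Emergence of entropy corrected and braneworld Friedmann equations}

We begin with the braneworlds, which serve as checks. For $\Lambda=-6/\ell^2$, Eq.~(\ref{lambda}) gives $\lambda=0$, so the bulk solves the vacuum Einstein equations. We find $r=\ell\sinh(z/\ell)$, $Q=r\sqrt{1+r^2/\ell^2}$ and $f=(1+r^2/\ell^2)^{-3/2}$. Therefore
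\begin{equation}
\frac{8\pi}{3}\rho=\frac{1}{G_4r^2}+\frac{2}{G_5}\sqrt{\frac1{r^2}+\frac1{\ell^2}},\qquad
N_{\rm sur}=\frac{A}{G_4}+\frac{8\pi r^4}{G_5}\sqrt{\frac1{r^2}+\frac1{\ell^2}} .
\end{equation}
For $1/G_4=0$ this is RS II, and for $\ell\to\infty$ it is the normal branch of DGP. At $k=0$ both values of $N_{\rm sur}$ agree with those assumed in \cite{SDH}.

For $\Lambda=6/L^2$ we find $r=L\sin(z/L)$ and $S_A=1/4G_4+(L/4G_5)\tan(z/L)$. If $\pi/2<z/L<\pi$, the solution is regular but $\xi(z)<0$. Letting $L\to\infty$ at fixed $r$ gives $S_A=1/4G_4-r/4G_5$, the concave entropy of the self-accelerating DGP branch. In this limit $S_A>0$ means $Hr_c>1/2$, with $r_c=G_5/2G_4$. Our condition for a ghost thus agrees with the range found for that branch by Koyama \cite{Koy}.

Next consider the logarithmic correction,
\begin{equation}
S=\frac{A}{4L_p^2}+\alpha\ln\frac{A}{4L_p^2}+\beta\frac{4L_p^2}{A},\qquad
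S_{AA}=\frac{8\beta L_p^2-\alpha A}{A^3}.
\end{equation}
For $\alpha<0$ it is increasing and convex at large $A$. There is then a ghost-free braneworld on which, for all $k$ and with the tension suitably chosen,
\begin{equation}
\frac1{r^2}+\frac{\alpha L_p^2}{2\pi r^4}-\frac{\beta L_p^4}{3\pi^2r^6}=\frac{8\pi L_p^2}{3}\rho_m
\end{equation}
holds exactly in that range, where $\rho_m$ excludes the tension. For $\beta=0$ we have $f=\ell^3/r^3$, and (\ref{inverse}) gives
\begin{equation}
\Lambda=-\frac{6}{\ell^2},\qquad \ell^3=-\frac{2\alpha G_5}{\pi}.
\end{equation}
A purely logarithmic correction therefore corresponds to an anti-de Sitter bulk outside a layer next to the brane. The same logarithm appears in the large-$r$ expansion of the RS II entropy, and the layer cancels all further terms of that expansion. For $\alpha>0$ the entropy is concave at large $A$, and any realization in our class has a ghost. This is the sign used in \cite{SDH} to match loop quantum cosmology.

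Finally, let $S$ be a linear function of $A$ plus $\kappa A^\delta$. It is convex when $\kappa\delta(\delta-1)>0$. Then $f\propto r^{2\delta-3}$, and outside the layer (\ref{inverse}) gives
\begin{equation}
\Lambda(y)=-\frac{3(3-\delta)(3-2\delta)}{2\delta^2(y-y_0)^2},
\end{equation}
with a constant $y_0$ that lies outside this region. This covers the Tsallis--Cirto entropy with $\delta>1$ \cite{TC} and the Barrow entropy, for which $\delta=1+\Delta/2$ \cite{Bar}. The power-law correction of \cite{SDH} has $\delta=2-\alpha/2$ and
\begin{equation}
4L_p^2S_A=1-\frac\alpha2\Big(\frac{r_c}{r}\Big)^{\alpha-2},\qquad
\frac{1}{r^2}-\frac{r_c^{\alpha-2}}{r^\alpha}=\frac{8\pi L_p^2}{3}\rho_m ,
\end{equation}
where $r_c$ is the crossover scale of that model. Wherever $S_A>0$, it has a ghost-free realization for $\alpha>2$ and none for $0<\alpha<2$. In the same way, the Kaniadakis entropy, a hyperbolic sine of the area, is admitted. The R\'enyi entropy with a positive parameter, a logarithm of a linear function of the area, is excluded.

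\section{Closing remarks}

We have shown that the entropy corrected models and the braneworld models of \cite{SDH} belong to one family. Every increasing, strictly convex entropy is the five-dimensional area entropy of a braneworld, whose bulk is given by one quadrature. In that braneworld the law of emergence follows from the action for any spatial curvature. Convexity is also necessary for the de Sitter vacua to be free of ghosts. In particular, the Barrow, Kaniadakis and negative logarithmic corrections, whose $f(R)$ realizations on the de Sitter branch are unstable \cite{Anand}, have realizations with ghost-free de Sitter vacua.

The result has definite limits. The necessity of convexity is proved for the models (\ref{action}) with a regular tip, and does not exclude concave entropies in other theories. The absence of ghosts is proved for linear perturbations of the de Sitter vacua. We have not shown that the time-dependent solutions are stable, and fixing the lapse in the extra dimension may lower the strong coupling scale \cite{dRMT}. We have also not imposed an energy condition in the bulk. By (\ref{lambda}), the null energy condition holds there if $\Lambda'\le0$, and it fails outside the layer for the Barrow entropy with $0<\Delta<1$.

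Since (\ref{inverse}) supplies a full action, the growth of structure and the black hole solutions of these models can now be studied. It would be interesting to know whether their black holes obey the same entropy-area relation as the cosmological horizon.

\end{document}
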